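\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Blocks}{\mathcal{B}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\HC}{H(\omega_1)}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Code}{\operatorname{Code}}
\newcommand{\Col}{\operatorname{Col}}

\title{Universes with arbitrary Continuum, Martin's Axiom, global $\Sigma$-Uniformization and a $\Delta^1_3$ Well-Order of their Reals}
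\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every cardinal $\kappa$ of uncountable cofinality we force over $L$ a model in which the continuum is $\kappa$, the reals have a lightface $\Delta^1_3$ well-order, and $\Sigma^1_n$ has the uniformization and the scale property for all $n\ge 2$. The model satisfies $\MA_\nu$ for all $\nu<\cf(\kappa)$, so it satisfies Martin's Axiom if $\kappa$ is regular. If a real parameter is allowed, then Martin's Axiom and an arbitrarily large continuum can be forced together with these properties over exactly those universes which are not closed under sharps.
\end{abstract}

\section{Introduction}

The axioms of $\ZFC$ say little about the projective sets from the third level on. Projective determinacy completes the picture in one way: uniformization alternates between the $\Pi$-side and the $\Sigma$-side, and no well-order of the reals is projective. The axiom $V=L$ completes it in another: uniformization stays on the $\Sigma$-side from the second level on, and the reals have a $\Delta^1_2$ well-order. The second picture comes with $\CH$. This article determines which values of the continuum, and how much of Martin's Axiom ($\MA$), are compatible with it once $\Delta^1_2$ is relaxed to $\Delta^1_3$.

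Reals are elements of $2^\omega$. Pointclasses are lightface unless we say otherwise.

\begin{definition}
A pointclass $\Gamma$ has the \emph{uniformization property} if every relation $A\subseteq 2^\omega\times 2^\omega$ in $\Gamma$ contains the graph of a function which belongs to $\Gamma$ and has the same domain as $A$. \emph{Global $\Sigma$-uniformization} says that $\Sigma^1_n$ has this property for all $n\geq 2$.
\end{definition}

The lightface property implies the boldface one, since parameters can be moved into the first coordinate. Addison \cite{Addison} derived global $\Sigma$-uniformization in $L$ from the goodness of the canonical well-order. We use the following form of goodness (compare \cite[5A]{Moschovakis}), which does not restrict the order type.

\begin{definition}
A well-order $\prec$ of the reals is \emph{$\Sigma^1_n$-good} if for every $\Sigma^1_n$ relation $R(y,p)$, the relation $\forall y\prec x\,R(y,p)$ is $\Sigma^1_n$ in $(x,p)$.
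\end{definition}

Such a well-order is $\Delta^1_n$, because $x\preceq z$ is equivalent to $\forall y\prec x\,(y\neq z)$.

Harrington \cite{Harrington} showed that a $\Delta^1_3$ well-order is consistent with an arbitrarily large continuum, and that a boldface one is consistent with $\MA+\neg\CH$. A lightface $\Delta^1_3$ well-order together with $\MA$ was obtained by Friedman \cite{Friedman} for $2^{\aleph_0}=\aleph_2$, and by Fischer, Friedman and Zdomskyy \cite{FFZ} for $2^{\aleph_0}=\aleph_3$, in answer to a question of Harrington. To our knowledge no larger value has been reached.

Hoffelner \cite{HoBPFA} introduced a method for forcing global $\Sigma$-uniformization without $\CH$. In \cite{HoLarge} he combined this property with a $\Delta^1_3$ well-order and $2^{\aleph_0}=\kappa$ for regular $\kappa$. In \cite{HoMA} he obtained its boldface form with a lightface $\Delta^1_3$ well-order, $\MA$ and $2^{\aleph_0}=\aleph_3$. We remove the restriction to regular cardinals from the first result and the restriction to $\aleph_3$ from the second.

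\begin{theorem}\label{main}
Assume $V=L$ and let $\kappa$ be a cardinal of uncountable cofinality. There is a cofinality preserving generic extension in which the following hold.
\begin{enumerate}
\item $2^{\aleph_0}=\kappa$, and $\MA_\nu$ holds for all $\nu<\cf(\kappa)$. In particular $\MA$ holds if $\kappa$ is regular.
\item The reals have a $\Delta^1_3$ well-order which is $\Sigma^1_n$-good for every $n\geq 3$.
\item $\Sigma^1_n$ has the uniformization property and the scale property for every $n\geq 2$.
\end{enumerate}
\end{theorem}

The range of $\kappa$ is optimal by K\"onig's theorem. So is the amount of Martin's Axiom, since $\MA_\nu$ implies $2^\nu=2^{\aleph_0}$ and hence $\cf(2^{\aleph_0})>\nu$. For $\kappa>\aleph_1$ the complexity of the well-order is optimal as well, because a $\Sigma^1_2$ well-order makes every real constructible by Mansfield's theorem \cite[Theorem 25.39]{Jech}.

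With a real parameter, we can say exactly which ground models will do.

\begin{theorem}\label{sharps}
The following are equivalent.
\begin{enumerate}
\item[(a)] Some set of ordinals has no sharp.
\item[(b)] Some set-generic extension satisfies $\MA+\neg\CH$ and has a boldface $\Delta^1_3$ well-order of its reals.
\item[(c)] For every ordinal $\gamma$, some set-generic extension satisfies $\MA+2^{\aleph_0}>\aleph_\gamma$ and, relative to a real parameter, items 2 and 3 of Theorem \ref{main}.
\end{enumerate}
\end{theorem}

The parameter cannot be dropped here (Proposition \ref{parameter}). The implication from (b) to (a) is a consequence of a theorem of Hjorth \cite{Hjorth}. For projective well-orders forced over general ground models, see Caicedo and Schindler \cite{CS}.

As in \cite{FFZ}, we store a real by specializing some trees in an $\omega$-block of Suslin trees. In \cite{FFZ} each tree is recognized through its own stationary subsets of $\omega_2$ from $L$, and there are only $\aleph_3$ of those. The new point is that only the family of all blocks has to be recognized. We add the blocks as the branches of a single Kurepa tree, which gains no branches in ccc extensions. This tree has size $\aleph_1$, so stationary subsets of $\omega_1$ suffice to define it, however many branches it has.

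The other ingredients have known sources. The forcing for the tree combines Jech's forcing for Suslin trees with Stewart's forcing for Kurepa trees (see \cite{Trees}). Kurepa trees which do not gain branches are studied in \cite{JS,GH}, and L\"ucke \cite{Lucke} used branches of generic trees for $\Sigma_1$-definability. To force $\MA$ without creating false codes, we destroy the ccc of every harmful poset, a device familiar from \cite{ARS}. Compressing fewer than continuum many witnesses into one real is an idea from \cite{HoBPFA,HoLarge}. We do this by almost disjoint coding, which is definable, and so the levels above the third need no forcing of their own. For singular $\kappa$ we intersect the forcing with an elementary submodel, as is done for cardinal characteristics in \cite{GKMS}.

Section 2 constructs the trees. Section 3 introduces the forcings which act on them, and Section 4 shows that being coded is a $\Sigma^1_3$ property. The iteration is defined in Section 5 and analyzed in Section 6. Section 7 completes the proofs of both theorems.

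\section{Independent Suslin trees along a Kurepa tree, almost disjoint coding}

Until the end of Section 6 we assume that the ground model $V$ satisfies $\CH$, and that $\lambda>\aleph_1$ is regular with $\lambda^{<\lambda}=\lambda$.

\subsection{Blocks}

A \emph{short tree of height $\alpha<\omega_1$} is a nonempty countable subset of $2^{\leq\alpha}$, closed under initial segments, in which every node extends to a node of length $\alpha$ and every node $s$ of length ${<}\alpha$ has both successors $s^\frown 0$ and $s^\frown 1$. A \emph{block of height $\alpha$} is a sequence $t=(t(n)\mid n\in\omega)$ of short trees of height $\alpha$. We write $\hgt(t)=\alpha$, and for $\beta\leq\alpha$ we let $t|\beta=(t(n)\cap2^{\leq\beta}\mid n\in\omega)$.

Let $\Blocks$ be the set of blocks in $V$. By $\CH$ it has an injective enumeration $(u_\xi\mid\xi<\omega_1)$. Fix pairwise disjoint stationary sets of countable limit ordinals $S_*$ and $S_t$ $(t\in\Blocks)$ with $\min S_t>\hgt(t)$. We record these choices in the function
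\[
\rho(\eta)=\big((u_\xi\mid\xi<\eta),\ (S_{u_\xi}\cap\eta\mid\xi<\eta)\big)\qquad(\eta<\omega_1).
\]

If $V=L$ we make the choices canonically. We enumerate $\Blocks$ in the order $<_L$ and use Jensen's $\diamondsuit$-sequence $(D_\delta\mid\delta<\omega_1)$. Thus $D_\delta=\emptyset$ if $\delta$ is not a limit. For limit $\delta$, the set $D_\delta$ is the first coordinate of the $<_L$-least pair $(D,E)$ such that $D\subseteq\delta$, $E$ is club in $\delta$, and $D\cap\beta\neq D_\beta$ for all $\beta\in E$. Such a pair always exists: take $D=\delta$ and a cofinal $\omega$-sequence of successor ordinals. So this is a $\Sigma_1$ recursion over $L_{\omega_1}$. For limit $\delta$ put
\[
\delta\in S_*\iff D_\delta=\emptyset,\qquad
\delta\in S_{u_\xi}\iff D_\delta=\{\xi\}\text{ and }\delta>\hgt(u_\xi).
\]
Then $\rho$ is $\Sigma_1$-definable over $L_{\omega_1}$ without parameters. Hence it is $\Sigma_1$-definable over $\HC$ without parameters in every extension of $L$ with the same $\omega_1$.

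\subsection{Adding the trees}

\begin{definition}
A condition $p\in\KK$ consists of
\begin{enumerate}
\item an ordinal $\alpha_p<\omega_1$ and a nonempty countable set $a_p\subseteq\lambda$;
\item blocks $t^p_i$ of height $\alpha_p$ for $i\in a_p$; we put $K_p=\{t^p_i|\beta: i\in a_p,\ \beta\leq\alpha_p\}$;
\item a closed set $c_p\subseteq\alpha_p+1$ which is disjoint from $S_t$ for all $t\in K_p$.
\end{enumerate}
We let $q\leq p$ if $\alpha_q\geq\alpha_p$, $a_q\supseteq a_p$, $c_q\cap(\alpha_p+1)=c_p$, and
\[
t^q_i|\alpha_p=t^p_i\ \text{ for } i\in a_p,\qquad t^q_j|\alpha_p\in K_p\ \text{ for } j\in a_q .
\]
\end{definition}

So if $q\leq p$, then all blocks in $K_q\setminus K_p$ have height above $\alpha_p$.

Any index can be added to $a_p$, by assigning to it one of the blocks $t^p_i$. We can also extend $p$ to any successor height $\alpha>\alpha_p$ and add $\alpha$ to $c_p$. For this, prolong the top nodes of each tree by all sequences of the appropriate lengths which have finitely many 1's. Clause 3 is preserved, since the new blocks have height above $\alpha_p$ and $\alpha$ is not a limit.

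The forcing $\KK$ has size $\lambda$ and the $\aleph_2$-cc. Indeed, by $\CH$ and the $\Delta$-system lemma, among any $\aleph_2$ conditions there are two, $p$ and $q$, with $\alpha_p=\alpha_q$, $c_p=c_q$, $K_p=K_q$ and $t^p_i=t^q_i$ for $i\in a_p\cap a_q$. Their union extends both.

Let $M\prec H(\chi)$ be countable, where $\chi$ is large and $\KK\in M$, and let $\delta=M\cap\omega_1$. A \emph{generic sequence for $M$} is a descending sequence $(p_k\mid k\in\omega)$ in $\KK\cap M$ which meets every dense open set in $M$. For such a sequence $\sup_k\alpha_{p_k}=\delta$ and $\bigcup_k a_{p_k}=M\cap\lambda$. For $i\in M\cap\lambda$ let
\[
U_{i,n}=\bigcup\{t^{p_k}_i(n): k\in\omega,\ i\in a_{p_k}\}.
\]
A \emph{cover} of $U_{i,n}$ is a countable set $B\subseteq2^\delta$ of branches through $U_{i,n}$ such that every node of $U_{i,n}$ lies on one of them. Covers exist, as $\delta$ is countable.

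\begin{lemma}\label{fusion}
Suppose that $\delta\notin S_t$ for all $t\in\bigcup_kK_{p_k}$; this holds in particular if $\delta\in S_*$. For any covers $B_{i,n}$ of the trees $U_{i,n}$, the following is a lower bound $q$ of $(p_k\mid k\in\omega)$:
\[
\alpha_q=\delta,\quad a_q=M\cap\lambda,\quad t^q_i(n)=U_{i,n}\cup B_{i,n},\quad c_q=\{\delta\}\cup\bigcup_kc_{p_k}.
\]
\end{lemma}

\begin{proof}
Each $t^q_i$ is a block, $c_q$ is closed, and $K_q$ consists of $\bigcup_kK_{p_k}$ and the blocks $t^q_i$. If $t\in\bigcup_kK_{p_k}$, then $S_t$ misses every $c_{p_k}$, and it misses $\delta$ by assumption. If $t=t^q_i$, then $\min S_t>\delta$. So $q$ is a condition. Every $j\in a_q$ belongs to $a_{p_m}$ for some $m\geq k$, and then $t^q_j|\alpha_{p_k}=t^{p_m}_j|\alpha_{p_k}\in K_{p_k}$. The other requirements for $q\leq p_k$ are immediate.
\end{proof}

Let $g\subseteq\KK$ be generic and let $W=V[g]$. Put
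\[
K=\bigcup_{p\in g}K_p,\qquad C=\bigcup_{p\in g}c_p,\qquad T_{i,n}=\bigcup\{t^p_i(n):p\in g,\ i\in a_p\},
\]
and write $T_i|\alpha$ for the block $(T_{i,n}\cap2^{\leq\alpha}\mid n\in\omega)$. Ordered by end-extension, $K$ is a tree with countable levels, and $(T_i|\alpha\mid\alpha<\omega_1)$ is a cofinal branch of $K$ for each $i<\lambda$.

By Lemma \ref{fusion} with $\delta\in S_*$, the forcing $\KK$ adds no $\omega$-sequences of ordinals. With the $\aleph_2$-cc, this shows that it preserves cofinalities. Counting names shows that $\lambda^{<\lambda}=\lambda$ in $W$.

\begin{lemma}\label{robust}
Let $W'$ be a ccc extension of $W$. Then the following hold in $W'$.
\begin{enumerate}
\item A block $t\in\Blocks$ belongs to $K$ if and only if $S_t$ is nonstationary.
\item Every cofinal branch of $K$ is $(T_i|\alpha\mid\alpha<\omega_1)$ for some $i<\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
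1. If $t\in K$, then the club $C$ misses $S_t$. For the converse it suffices to argue for $W$, as ccc forcing preserves stationary sets. Suppose that $p$ forces that $t\notin K$ and that $\dot E$ is a club in $\omega_1$. Choose $M$ containing $p$ and $\dot E$ with $\delta\in S_t$, and a generic sequence for $M$ with $p_0=p$. No $K_{p_k}$ contains $t$, and the stationary sets are pairwise disjoint, so Lemma \ref{fusion} gives a lower bound. It forces that $\dot E$ is unbounded in $\delta$, hence that $\delta\in\dot E\cap S_t$.

2. We first show that $W$ satisfies:
\begin{quote}
$(\ast)$ For every $h:\lambda\to\omega_1$ there is $\delta<\omega_1$ such that each block of height $\delta$ in $K$ is $T_i|\delta$ for some $i$ with $h(i)<\delta$.
\end{quote}
Given $p$ and a name $\dot h$, choose $M$ containing them with $\delta\in S_*$, and let $q\leq p$ be as in Lemma \ref{fusion}. For $i\in M\cap\lambda$ some $p_k$ decides $\dot h(i)$, and the value is below $\delta$ because it lies in $M$. Moreover $q$ forces that the blocks of height $\delta$ in $K$ are the $T_i|\delta$ with $i\in M\cap\lambda$. This proves $(\ast)$.

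Now suppose that $(b_\alpha\mid\alpha<\omega_1)\in W'$ is a cofinal branch not of the stated form. For each $i<\lambda$ let $f(i)$ be least such that $b_{f(i)}\neq T_i|f(i)$. By the ccc there is $h:\lambda\to\omega_1$ in $W$ with $f\leq h$ pointwise. Take $\delta$ as in $(\ast)$. Then $b_\delta=T_i|\delta$ for some $i$ with $f(i)<\delta$, which is a contradiction.
\end{proof}

For finite $e\subseteq\lambda\times\omega$ let $T_e=\prod_{(i,n)\in e}T_{i,n}$, viewed as a forcing in which longer nodes are stronger.

\begin{definition}
A set $J\subseteq\lambda\times\omega$ is \emph{independent} in a model if $T_e$ is ccc there for every finite $e\subseteq J$.
\end{definition}

Every node of $T_{i,n}$ splits. So if $T_{i,n}$ is ccc, then it has no uncountable chain and is a Suslin tree.

\begin{lemma}\label{independent}
In $W$, the set $\lambda\times\omega$ is independent.
\end{lemma}

\begin{proof}
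Let $p$ force that $\dot A$ is a maximal antichain of $T_e$. Choose $M$ containing $p$ and $\dot A$ with $e\subseteq M$ and $\delta\in S_*$, and a generic sequence for $M$ with $p_0=p$. Let $U_e=\prod_{(i,n)\in e}U_{i,n}$. This is a subset of $M$. Let $D$ be the set of $s\in U_e$ which extend a tuple that some $p_k$ forces into $\dot A$. By genericity of the sequence, $D$ is dense and open in $U_e$.

Consider the finite support product which has one factor for each $(i,n)\in e$ and each $s\in U_{i,n}$, namely the cone of $U_{i,n}$ above $s$. The following countably many requirements are dense in it:
\begin{itemize}
\item a given coordinate has length at least $\beta$, for a given $\beta<\delta$;
\item for a given choice of one coordinate for each $(i,n)\in e$, the resulting tuple lies in $D$.
\end{itemize}
A filter meeting them yields covers $B_{i,n}$ for $(i,n)\in e$ such that every tuple in $\prod_{(i,n)\in e}B_{i,n}$ extends an element of $D$. Choose the remaining covers arbitrarily, and let $q$ be given by Lemma \ref{fusion}.

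Every element of $T_e$ has an extension whose coordinates all have length at least $\delta$. The condition $q$ forces that this extension lies above an element of $\dot A\cap U_e$. So $q$ forces that $\dot A\cap U_e$ is a maximal antichain, hence that $\dot A$ is countable.
\end{proof}

\subsection{Almost disjoint coding}

View a real $w$ as a sequence $(w_n\mid n\in\omega)$ of subsets of $2^{<\omega}$. For a real $y$, define the real $w*y$ by
\[
(w*y)(n)=1\iff y\res k\in w_n\text{ for infinitely many }k .
\]
This operation is arithmetical.

\begin{lemma}[Martin--Solovay]\label{ad}
Assume $\MA_\nu$. If $X\subseteq2^\omega$ has size at most $\nu$ and $f:X\to2^\omega$, then there is a real $w$ with $w*y=f(y)$ for all $y\in X$.
\end{lemma}

\begin{proof}
Under $\MA_\nu$, for every almost disjoint family of size at most $\nu$ and every subfamily, some set has infinite intersection with exactly the members of the subfamily \cite{MS}. For each $n$, apply this to the sets $\{y\res k:k\in\omega\}$ for $y\in X$, and to the subfamily given by $f(y)(n)=1$.
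\end{proof}

\section{Coding forcings}

In this section we work in a ccc extension of $W$. We use two standard facts. First, if $\PP$ is ccc, then $\PP\times\QQ$ is ccc if and only if $\PP$ forces that $\QQ$ is ccc. Second, call a tree \emph{special} if it has a \emph{specializing function}, that is, a map to $\omega$ which is injective on chains. If a tree has no uncountable chain, then its finite partial specializing functions form a ccc forcing \cite{BMR}.

For a real $x$ let
\[
\hat x=\{2n+x(n):n\in\omega\}.
\]
Note that $\hat x\subseteq\hat y$ implies $x=y$. For $i<\lambda$, let $\Code(x,i)$ be the forcing of finite partial specializing functions for the disjoint union of the trees $T_{i,n}$ with $n\in\hat x$. It has size $\aleph_1$ and makes these trees special.

\begin{lemma}\label{code}
Let $J$ be independent and $\{i\}\times\omega\subseteq J$. Then $\Code(x,i)$ is ccc and forces that $J\setminus(\{i\}\times\hat x)$ is independent.
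\end{lemma}

\begin{proof}
Let $e\subseteq J\setminus(\{i\}\times\hat x)$ be finite, possibly empty. For $n\in\hat x$ the product $T_e\times T_{i,n}$ is ccc, so $T_{i,n}$ remains Suslin after forcing with $T_e$. Hence the disjoint union of these trees has no uncountable chain in that extension, and $\Code(x,i)$ is ccc there. Thus $T_e\times\Code(x,i)$ is ccc. Both claims follow.
\end{proof}

The next lemma will take care of Martin's Axiom. We write $T_e/s$ for the set of extensions of $s$ in $T_e$.

\begin{lemma}\label{dichotomy}
Let $J$ be independent and let $\MM$ be a ccc forcing which does not force that $J$ is independent. Then there are a finite $e\subseteq J$ and $s\in T_e$ such that $T_e/s$ is ccc and forces the following:
\begin{enumerate}
\item $\MM$ is not ccc;
\item $T_{i,n}$ has a cofinal branch for each $(i,n)\in e$;
\item $J\setminus e$ is independent.
\end{enumerate}
\end{lemma}

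\begin{proof}
There is a finite $e\subseteq J$ such that $\MM\times T_e$ is not ccc. Since $T_e$ is ccc, some $s\in T_e$ forces that $\MM$ is not ccc. The generic filter gives the branches. Finally, for finite $e'\subseteq J\setminus e$ the product $T_e\times T_{e'}\cong T_{e\cup e'}$ is ccc.
\end{proof}

\section{A suitable $\Sigma^1_3$-predicate}

\begin{definition}
In a ccc extension of $W$, a real $x$ is \emph{coded} if there is $i<\lambda$ such that $T_{i,n}$ is special for all $n\in\hat x$.
\end{definition}

To see that this is a projective property, we first replace $\omega_1$-sequences by reals.

\begin{lemma}\label{sequences}
Assume $\MA_{\aleph_1}$ and $\omega_1=\omega_1^{L[r]}$ for a real $r$. There are functions $F_w:\omega_1\to\HC$, indexed by the reals $w$, such that every function from $\omega_1$ to $\HC$ is some $F_w$, and the relation $\sigma=F_w\res\alpha$ is $\Sigma_1$ over $\HC$ in the parameter $r$.
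\end{lemma}

\begin{proof}
Let $d_\xi$ be the $\xi$-th real in the canonical well-order of $L[r]$. The map $\alpha\mapsto(d_\xi\mid\xi<\alpha)$ is defined on all of $\omega_1$ and is $\Sigma_1(r)$ over $\HC$. Code hereditarily countable sets by reals in the usual way, using well-founded extensional relations with a distinguished point. Let $F_w(\xi)$ be the set coded by $w*d_\xi$, or $\emptyset$ if this real is not a code. Both ``$z$ codes $v$'' and ``$z$ is not a code'' are $\Sigma_1$, which gives the definability. Every function is represented by Lemma \ref{ad}.
\end{proof}

\begin{lemma}\label{predicate}
Suppose that $\omega_1=\omega_1^{L[r]}$ for a real $r\in V$, and let $W'$ be a ccc extension of $W$ satisfying $\MA_{\aleph_1}$. In $W'$ the set of coded reals is $\Sigma^1_3(a)$ for some real $a$. If $V=L$, it is $\Sigma^1_3$.
\end{lemma}

\begin{proof}
Work in $W'$. We claim that $x$ is coded if and only if there is a sequence $((\xi_\alpha,\gamma_\alpha,f_\alpha)\mid\alpha<\omega_1)$, with $\xi_\alpha,\gamma_\alpha<\omega_1$, such that for all $\alpha\leq\beta<\omega_1$:
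\begin{enumerate}
\item[(i)] $u_{\xi_\beta}$ has height $\beta$, and $u_{\xi_\beta}|\alpha=u_{\xi_\alpha}$;
\item[(ii)] $\gamma_\alpha<\gamma_\beta$ if $\alpha<\beta$, and $\gamma_\beta=\sup_{\eta<\beta}\gamma_\eta$ if $\beta$ is a limit;
\item[(iii)] $\gamma_\beta\notin S_{u_{\xi_\alpha}}$;
\item[(iv)] $f_\beta$ specializes the disjoint union of the short trees $u_{\xi_\beta}(n)$ with $n\in\hat x$, and $f_\alpha\subseteq f_\beta$.
\end{enumerate}
If $i$ witnesses that $x$ is coded, let $u_{\xi_\alpha}=T_i|\alpha$, let the $\gamma_\alpha$ enumerate $C$, and restrict the specializing functions. Conversely, suppose that such a sequence is given. By (ii) and (iii) each $S_{u_{\xi_\alpha}}$ is nonstationary, so $u_{\xi_\alpha}\in K$ by Lemma \ref{robust}(1). By (i) and Lemma \ref{robust}(2) there is $i<\lambda$ with $u_{\xi_\alpha}=T_i|\alpha$ for all $\alpha$. By (iv), $T_{i,n}$ is special for all $n\in\hat x$. This proves the claim.

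If $V=L$, then $\rho$ is $\Sigma_1$ over $\HC$, and we take $r$ and $a$ to be recursive. In general $\rho=F_{w_0}$ for some $w_0$ by Lemma \ref{sequences}, so $\rho$ is $\Sigma_1(a)$ for $a=\langle r,w_0\rangle$.

Let $\theta(\sigma,x)$ say that $\sigma$ is a sequence of triples, of countable length, which satisfies (i)--(iv) on its domain. This is a $\Delta_1$ statement about $\sigma$, $x$ and $\rho(\eta)$, for any countable $\eta$ above the rank of $\sigma$. Quantifying universally over such $\eta$ and over the value $\rho(\eta)$, we see that $\theta$ is $\Pi_1(a)$. By the claim and Lemma \ref{sequences},
\[
x\text{ is coded}\iff\exists w\ \big[\,\HC\models\forall\alpha\,\forall\sigma\,(\sigma=F_w\res\alpha\rightarrow\theta(\sigma,x))\,\big].
\]
The statement in brackets is $\Pi_1(a)$ over $\HC$, and hence $\Pi^1_2(a)$ \cite[Lemma 25.25]{Jech}.
\end{proof}

\section{Defining the forcing iteration}

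Over $W$ we define a finite support iteration $(\PP_\alpha,\dot\QQ_\beta\mid\alpha\leq\lambda,\ \beta<\lambda)$ of ccc forcings of size less than $\lambda$. We write $G$ for the generic filter and $G_\alpha$ for its restriction to $\PP_\alpha$.

Along with the iteration we define decreasing sets $J_\alpha\subseteq\lambda\times\omega$ in $W[G_\alpha]$. They index the trees which are still untouched. We start with $J_0=\lambda\times\omega$ and take intersections at limits. Each step removes only countably many pairs. So for $\alpha<\lambda$ there is always an $i$ with $\{i\}\times\omega\subseteq J_\alpha$.

\subsection{The bookkeeping and the well-order}

Since $\lambda^{<\lambda}=\lambda$, there are at most $\lambda$ nice $\PP_\alpha$-names for bounded subsets of $\lambda$. By the ccc, every bounded subset of $\lambda$ in $W[G]$ belongs to some $W[G_\alpha]$ with $\alpha<\lambda$. Thus the usual bookkeeping provides, in $W[G_\alpha]$, a real $x_\alpha$ and a partial order $\MM_\alpha$ on an ordinal below $\lambda$, with the following property. Every such pair in $W[G]$ occurs as $(x_\alpha,\MM_\alpha)$ for unboundedly many even $\alpha$ and for unboundedly many odd $\alpha$.

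We order the reals of $W[G]$ by their first occurrence:
\[
x\prec y\iff\min\{\alpha:x_\alpha=x\}<\min\{\alpha:x_\alpha=y\}.
\]
For $\alpha<\lambda$, the set $\{x_\beta:\beta<\alpha\}$ is an initial segment of $\prec$. This segment and its ordering belong to $W[G_\alpha]$ and do not depend on the later stages.

Fix a recursive list $(\varphi_k(y,p)\mid k\in\omega)$ of the $\Sigma^1_3$ formulas in two real variables, and a recursive coding of tuples by reals. We now define $\QQ_\alpha$ in $W[G_\alpha]$, assuming inductively that $J_\alpha$ is independent there.

\subsection{Even stages: forcing goodness}

Suppose that $x_\alpha=\langle k,x,p\rangle$, where $x\in\{x_\beta:\beta<\alpha\}$ and
\[
W[G_\alpha]\models\varphi_k(y,p)\quad\text{for all }y\prec x .
\]
Let $i$ be least with $\{i\}\times\omega\subseteq J_\alpha$, and put
\[
\QQ_\alpha=\Code(x_\alpha,i),\qquad J_{\alpha+1}=J_\alpha\setminus(\{i\}\times\hat x_\alpha).
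\]
In this case we say that $x_\alpha$ is \emph{written at $i$}. Otherwise $\QQ_\alpha$ is trivial and $J_{\alpha+1}=J_\alpha$.

\subsection{Odd stages: forcing Martin's Axiom}

There are three cases.
\begin{enumerate}
\item If $\MM_\alpha$ is not ccc, then $\QQ_\alpha$ is trivial and $J_{\alpha+1}=J_\alpha$.
\item If $\MM_\alpha$ is ccc and forces that $J_\alpha$ is independent, then $\QQ_\alpha=\MM_\alpha$ and $J_{\alpha+1}=J_\alpha$.
\item Otherwise choose $e$ and $s$ as in Lemma \ref{dichotomy}, and put $\QQ_\alpha=T_e/s$ and $J_{\alpha+1}=J_\alpha\setminus e$.
\end{enumerate}

The following lemma shows that the recursion can be continued.

\begin{lemma}\label{invariant}
For all $\alpha\leq\lambda$, the forcing $\PP_\alpha$ is ccc and $J_\alpha$ is independent in $W[G_\alpha]$.
\end{lemma}

\begin{proof}
For $\alpha=0$ this is Lemma \ref{independent}. The successor steps follow from Lemmas \ref{code} and \ref{dichotomy}. Let $\alpha$ be a limit. Then $\PP_\alpha$ is ccc, being a finite support iteration of ccc forcings.

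Suppose that $p\in\PP_\alpha$ forces that $e\subseteq\dot J_\alpha$ and that $(\dot s_\xi\mid\xi<\omega_1)$ are pairwise incompatible in $T_e$. Choose $p_\xi\leq p$ and $s_\xi$ with $p_\xi\Vdash\dot s_\xi=s_\xi$. We may assume that the supports of the $p_\xi$ form a $\Delta$-system. Fix $\beta<\alpha$ above its root and above the support of $p$.

As an element of $\PP_\beta$, the condition $p$ forces $e\subseteq\dot J_\beta$. By induction it forces that $T_e$ is ccc, so the product of $T_e$ with the part of $\PP_\beta$ below $p$ is ccc. Hence $(p_\xi\res\beta,s_\xi)$ and $(p_\eta\res\beta,s_\eta)$ are compatible for some $\xi\neq\eta$. Above $\beta$ the supports of $p_\xi$ and $p_\eta$ are disjoint, so these conditions have a common extension. It forces that $\dot s_\xi$ and $\dot s_\eta$ are compatible, a contradiction.
\end{proof}

\section{Properties of the resulting universe}

\begin{lemma}\label{ma}
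$W[G]$ satisfies $\MA$ and $2^{\aleph_0}=\lambda$.
\end{lemma}

\begin{proof}
Let $\nu<\lambda$. For $\MA_\nu$ it suffices to consider a ccc order $\MM$ on an ordinal of size at most $\nu$, together with $\nu$ dense sets. Choose an odd $\alpha$ such that $\MM_\alpha=\MM$ and the dense sets lie in $W[G_\alpha]$. In cases 1 and 3, $\MM$ would have an uncountable antichain in $W[G_{\alpha+1}]$, and hence in $W[G]$. So case 2 applied, and $W[G_{\alpha+1}]$ contains a filter meeting the dense sets. It follows that $2^{\aleph_0}\geq\lambda$. Since every real is some $x_\alpha$, equality holds.
\end{proof}

\begin{lemma}\label{exact}
In $W[G]$, a real is coded if and only if it was written at some $i<\lambda$.
\end{lemma}

\begin{proof}
A real which was written is coded. For the converse, consider a tree $T_{i,n}$ which is special in $W[G]$. It has an uncountable antichain, so $(i,n)\notin J_\lambda$ by Lemma \ref{invariant}. It has no cofinal branch, so $(i,n)$ was not removed at an odd stage. Therefore some real $z$ with $n\in\hat z$ was written at $i$.

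At most one real is written at $i$, because afterwards $\{i\}\times\omega$ is no longer contained in the set of untouched pairs. So if $i$ witnesses that $x$ is coded, then a single real $z$ was written at $i$, and $\hat x\subseteq\hat z$. Thus $x=z$.
\end{proof}

\begin{lemma}\label{three}
In $W[G]$, for all $k\in\omega$ and all reals $x,p$,
\[
\forall y\prec x\ \varphi_k(y,p)\iff\langle k,x,p\rangle\text{ is coded}.
\]
\end{lemma}

\begin{proof}
If the triple is coded, then it was written at some stage $\alpha$, by Lemma \ref{exact}. So $\varphi_k(y,p)$ holds in $W[G_\alpha]$ for all $y\prec x$. By Shoenfield's theorem these $\Sigma^1_3$ statements persist to $W[G]$.

Conversely, assume the left side. For each $y\prec x$ choose a witness for the leading existential quantifier of $\varphi_k(y,p)$. There are fewer than $\lambda$ of these witnesses, and $\lambda$ is regular. So there is an even $\alpha$ such that all of them lie in $W[G_\alpha]$, $x\in\{x_\beta:\beta<\alpha\}$, and $x_\alpha=\langle k,x,p\rangle$. By Shoenfield's theorem they are witnesses in $W[G_\alpha]$, so the triple is written at stage $\alpha$.
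\end{proof}

The remaining steps need no forcing. The next two lemmas are theorems of $\ZFC$, and they relativize to any real parameter.

\begin{lemma}\label{higher}
Assume $\MA$, and let $\prec$ be a $\Sigma^1_3$ well-order of the reals whose proper initial segments have size less than $2^{\aleph_0}$. Then $\prec$ is $\Sigma^1_n$-good for every $n\geq4$.
\end{lemma}

\begin{proof}
Let $B$ be $\Pi^1_{n-1}$. Applying Lemma \ref{ad} to a choice of witnesses, we get
\[
\forall y\prec x\ \exists z\,B(y,z,p)\iff\exists w\,\forall y\,\big(y\prec x\rightarrow B(y,w*y,p)\big).
\]
Since $n-1\geq3$, the implication on the right is $\Pi^1_{n-1}$. So the right side is $\Sigma^1_n$.
\end{proof}

The following is Addison's argument, which works for any order type.

\begin{lemma}\label{addison}
Let $n\geq3$. If there is a $\Sigma^1_n$-good well-order $\prec$ of the reals, then $\Sigma^1_n$ has the uniformization property and the scale property.
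\end{lemma}

\begin{proof}
We identify each real $v$ with a pair $\langle v_0,v_1\rangle$. Let $A(x,y)\iff\exists z\,B(x,y,z)$ with $B\in\Pi^1_{n-1}$. Then $A$ is uniformized by the $\Sigma^1_n$ relation
\[
\exists z\,\big(B(x,y,z)\wedge\forall v\prec\langle y,z\rangle\ \neg B(x,v_0,v_1)\big).
\]

Now let $A(x)\iff\exists z\,B(x,z)$ with $B\in\Pi^1_{n-1}$. For $x\in A$ let $|x|$ be the $\prec$-rank of the least pair $\langle x,z\rangle$ in $B$. For $x\notin A$ let $|x|=\infty$. The relation ``$x\in A$ and $|x|\leq|x'|$'' is $\Sigma^1_n$, being equivalent to
\[
\exists z\,\big(B(x,z)\wedge\forall v\prec\langle x,z\rangle\ \neg(v_0=x'\wedge B(v_0,v_1))\big).
\]
The norm is injective on $A$, so the strict relation is obtained by adding $x\neq x'$. Thus we have a $\Sigma^1_n$-norm. By injectivity, a sequence in $A$ on which the norm is eventually constant is itself eventually constant. Hence repeating this norm $\omega$ times gives a scale.
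\end{proof}

\begin{theorem}\label{regular}
Assume $\CH$ and $\omega_1=\omega_1^{L[r]}$ for some real $r$. Let $\lambda>\aleph_1$ be regular with $\lambda^{<\lambda}=\lambda$. The forcing $\KK*\dot\PP_\lambda$ has the $\aleph_2$-cc and preserves cofinalities. It forces $\MA+2^{\aleph_0}=\lambda$, and it forces items 2 and 3 of Theorem \ref{main} relative to a real parameter. If $V=L$, no parameter is needed.
\end{theorem}

\begin{proof}
The chain condition and the preservation of cofinalities follow from Section 2 and Lemma \ref{invariant}. Lemma \ref{ma} gives $\MA+2^{\aleph_0}=\lambda$, and in particular $\MA_{\aleph_1}$. Let $a$ be the parameter from Lemma \ref{predicate}. By that lemma and Lemma \ref{three}, the well-order $\prec$ is $\Sigma^1_3(a)$-good, and hence $\Delta^1_3(a)$. Its proper initial segments have size less than $\lambda$, so Lemma \ref{higher} gives goodness at all higher levels. Lemma \ref{addison} gives item 3 for $n\geq3$. The case $n=2$ is a theorem of $\ZFC$ \cite[4E]{Moschovakis}.
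\end{proof}

\section{Singular continuum and other ground models}

\subsection{Making the continuum singular}

If $2^{\aleph_0}$ is singular, there are more sequences of reals of length $\cf(2^{\aleph_0})$ than there are reals. So witnesses cannot be compressed as in Lemma \ref{higher} or in \cite{HoLarge}. Instead we make the continuum too large, and then pass to an intermediate model with the same projective theory.

\begin{lemma}\label{reflection}
Let $\mu$ be regular and uncountable, and let $\kappa\geq\mu$ satisfy $\kappa^{<\mu}=\kappa$. Let $\BB$ be a complete Boolean algebra with the $\mu$-cc which preserves cofinalities and forces $2^{\aleph_0}\geq\kappa$. Then $\BB$ has a complete subalgebra $\mathbb A$ such that for every generic $H\subseteq\BB$,
\[
V[H\cap\mathbb A]\models2^{\aleph_0}=\kappa\qquad\text{and}\qquad H(\mu)^{V[H\cap\mathbb A]}\prec H(\mu)^{V[H]}.
\]
\end{lemma}

\begin{proof}
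Choose $M\prec H(\chi)$ of size $\kappa$ which is closed under sequences of length less than $\mu$, with $(\kappa+1)\cup\{\BB\}\subseteq M$. Let $\mathbb A=\BB\cap M$. By the $\mu$-cc, the supremum of a subset of $\mathbb A$ is the supremum of fewer than $\mu$ of its elements, so it lies in $M$. Thus $\mathbb A$ is a complete subalgebra.

We regard functions $\tau:\nu\to\BB$ with $\nu<\mu$ as names for subsets of $\nu$. Such a function belongs to $M$ if and only if its range is contained in $\mathbb A$. So the bounded subsets of $\mu$ in $V[H\cap\mathbb A]$ are exactly the values of those names of this kind which lie in $M$. In particular $V[H\cap\mathbb A]$ has at most $\kappa$ reals. It has at least $\kappa$ reals, since $M$ contains a $\kappa$-sequence of names for reals which are forced to be distinct.

For elementarity we use the Tarski--Vaught test. Elements of $H(\mu)$ are coded by bounded subsets of $\mu$. Let $\psi$ be a formula, and let $\tau\in M$ name a code for a parameter $x$. By the maximum principle and the $\mu$-cc, there are $\nu<\mu$ and $\sigma:\nu\to\BB$ such that the following is forced: if $H(\mu)\models\exists y\,\psi(x,y)$, then $\sigma$ codes such a $y$. By elementarity we can take $\sigma\in M$. The witness then belongs to $H(\mu)^{V[H\cap\mathbb A]}$.
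\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\kappa>\aleph_1$ is regular, apply Theorem \ref{regular} with $\lambda=\kappa$. Otherwise let $\lambda=\kappa^+$ and $\mu=\cf(\kappa)$. Then $\kappa^{<\mu}=\kappa$ in $L$.

If $\mu>\aleph_1$, apply Lemma \ref{reflection} in $L$ to the completion of $\KK*\dot\PP_\lambda$, which has the $\aleph_2$-cc. If $\mu=\aleph_1$, apply it in $W$ to the completion of the ccc forcing $\PP_\lambda$. This is allowed because $\KK$ adds no $\omega$-sequences of ordinals, so that $\kappa^{\aleph_0}=\kappa$ in $W$. In both cases we get a generic extension $N$ of $L$ with
\[
N\subseteq W[G],\qquad N\models2^{\aleph_0}=\kappa,\qquad H(\mu)^N\prec H(\mu)^{W[G]}.
\]
As an intermediate model, $N$ has the same cofinalities as $L$.

The models $N$ and $W[G]$ satisfy the same projective sentences. One such sentence says that the $\Sigma^1_3$ formula for $\prec$ defines a well-order of the reals. Each instance of $\Sigma^1_n$-goodness, that is, the equivalence of a bounded quantification with a specific $\Sigma^1_n$ formula, is another. So item 2 holds in $N$. Item 3 follows from it as before.

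It remains to check $\MA_\nu$ for $\aleph_1\leq\nu<\mu$. This is equivalent to its restriction to posets of size at most $\nu$, which is a first order statement about $H(\mu)$ with parameter $\nu$. It holds in $W[G]$, and therefore in $N$.
\end{proof}

\subsection{Arbitrary ground models}

\begin{proof}[Proof of Theorem \ref{sharps}]
Assume (a), and let $X$ be a set of ordinals without a sharp. By the covering lemma \cite{DJ} for $L[X]$, we have $(\nu^+)^{L[X]}=\nu^+$ for all sufficiently large singular cardinals $\nu$. Fix such a $\nu>\sup X$ and force with $\Col(\omega,\nu)$. In the extension $\omega_1=(\nu^+)^V$. If the real $r$ codes $X$ and a surjection from $\omega$ onto $\nu$, then $\omega_1=\omega_1^{L[r]}$.

Next add a Cohen subset of $\omega_1$, which forces $\CH$. Then add a Cohen subset of $\lambda=\aleph_{\gamma+2}$. This forces $\lambda^{<\lambda}=\lambda$ and adds no sequences of ordinals of length less than $\lambda$. Now Theorem \ref{regular} gives (c).

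Clearly (c) implies (b). Finally, suppose that (a) fails. Closure under sharps is preserved by set forcing, so in every set-generic extension each real has a sharp. Hjorth proved that if each real has a sharp and $\MA_{\aleph_1}$ holds, then all boldface $\Sigma^1_3$ sets are Lebesgue measurable (\cite[Corollary 2.4]{Hjorth}; see also \cite{HM}). In that situation there is no boldface $\Delta^1_3$ well-order of the reals, since its restriction to the shortest non-null initial segment would violate Fubini's theorem. So (b) fails.
\end{proof}

We close by showing that (a) does not suffice for a lightface well-order. Note that (a) holds in every set-generic extension of $L$.

\begin{proposition}\label{parameter}
There is a set-generic extension $V$ of $L$ such that no set-generic extension of $V$ has a lightface $\Sigma^1_3$ well-order of its reals.
\end{proposition}

\begin{proof}
Call a $\Sigma^1_3$ sentence \emph{possible} if some poset forces it over $L$. Choose a cardinal $\nu\geq\omega_1$ of $L$ such that each possible sentence is forced by a poset of size at most $\nu$. Let $V$ be a $\Col(\omega,\nu)$-extension of $L$. The collapse absorbs these posets, and $\Sigma^1_3$ sentences are upwards absolute. So all possible sentences hold in $V$ and in its extensions.

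Suppose that the $\Sigma^1_3$ formula $\varphi$ defines a strict well-order of the reals in $V[H]$. This model is generic over $L$ for a poset of some infinite size $\theta$. Call a pair $(s,t)$ of finite binary sequences \emph{decisive} if, as a condition for adding two Cohen reals $(\dot c,\dot d)$ to $L$, it forces that $\Col(\omega,\theta)$ forces $\varphi(\dot c,\dot d)$.

For every $s$ there is a decisive pair whose two entries extend $s$. To see this, pick reals $c,d\supseteq s$ in $V[H]$ which are mutually Cohen generic over $L$, named so that $\varphi(c,d)$ holds. The model $V[H]$ is generic over $L[c,d]$ for a poset of size at most $\theta$. By absorption, upward absoluteness and homogeneity, $\Col(\omega,\theta)$ forces $\varphi(c,d)$ over $L[c,d]$. So some pair of initial segments of $c$ and $d$ is as required.

Now choose decisive pairs $(s_k,t_k)$ such that $s_{k+1}$ and $t_{k+1}$ extend $s_k$. In $V[H]$ choose reals $d_k\supseteq t_k$ which are mutually Cohen generic over $L$. Then $(d_{k+1},d_k)$ extends $(s_k,t_k)$. So $\varphi(d_{k+1},d_k)$ holds for all $k$ in any $\Col(\omega,\theta)$-extension of $V[H]$. Hence the $\Sigma^1_3$ sentence ``there is an infinite $\varphi$-descending sequence'' is possible. It therefore holds in $V[H]$, a contradiction.
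\end{proof}

\end{document}
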